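\documentclass[aps,prd,onecolumn,nofootinbib,letterpaper]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\nn{\nonumber}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\as{\alpha_\sigma}

\begin{document}

\title{Stability and linear growth of structure in quasidilaton massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when spatially flat cosmologies of ghost-free extended quasidilaton massive gravity are stable in the presence of matter, and how structure grows on them. We first reduce the second-order scalar action exactly, for any number of fluids, and obtain the kinetic and gradient matrices in closed form. On the only branch with propagating vector modes, we show that the acceleration $\ddot a$ of a stable solution always has the sign of the coupling $\as$. No stable solution therefore passes from deceleration to acceleration, whatever the mass parameters. This includes the case of pressureless matter, which had been reported to be an exception; the reported solution has an imaginary St\"uckelberg field. We next express the growth functions $\mu$ and $\eta$ through the gradient matrix, and find that stability forbids a weakening of gravity for subhorizon dust. We finally show that the obstruction disappears if $\as$ depends on the quasidilaton. We construct a family of such models, without a cosmological constant, that expand exactly as $\Lambda$CDM and have no scalar, vector, or tensor ghost or gradient instability at any time. Their growth of structure differs from that in $\Lambda$CDM, and we do not claim that they fit the data.
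\end{abstract}

\maketitle

\section{Introduction}

The expansion of the Universe slowed down for most of its history and has recently begun to speed up. A theory of gravity that aims to replace the cosmological constant must describe both stages without developing an instability. A small graviton mass is one candidate. The linear theory of Fierz and Pauli \cite{FP} was completed by de Rham, Gabadadze, and Tolley (dRGT) \cite{dRG,dRGT} in a way that avoids the Boulware-Deser ghost \cite{BD}, but the resulting theory has no spatially flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) solutions \cite{DAmico1}.

Such solutions exist once a quasidilaton field $\sigma$ is added \cite{DAmico2}. In the extended theory of \cite{DFM}, this field also enters the fiducial metric through a derivative coupling $\as$, and the Boulware-Deser ghost is avoided if $\sigma$ has no kinetic term of its own \cite{Mukohyama,Golovnev}. G\"umr\"uk\c{c}\"uo\u{g}lu, Koyama, and Mukohyama \cite{GKM} found that this ghost-free theory has two branches of solutions in vacuum, and that branch 1 contains a stable self-accelerating attractor. On branch 2 the vector modes have no kinetic term, and Kulchoakrungsun and Samart recently showed that minimally coupled scalar or vector matter does not restore it \cite{KS}.

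The closest work to ours is that of Kulchoakrungsun, Mukherjee, Agarwal, and Pullen \cite{KMAP}, who studied scalar perturbations with matter. They derived three no-ghost inequalities on branch 1 and the quasistatic growth functions $\mu$ and $\eta$. In a numerical search they found the inequalities to fail in general, in line with a remark on the case of a cosmological constant that they attribute to G\"umr\"uk\c{c}\"uo\u{g}lu. They also reported an exception, with effectively pressureless matter and tuned parameters, that satisfies the inequalities up to redshift $30$. This exception is still part of the summary of the theory given in \cite{KS}. The scalar sound speeds in the presence of matter have, to our knowledge, not been obtained.

In this paper we settle the stability of branch 1. We obtain the kinetic and gradient matrices on every background, and use them to prove that no stable solution contains both a decelerating and an accelerating stage. We then relate $\mu$ and $\eta$ to the gradient matrix. This gives a lower bound on the effective Newton constant and explains the divergences of $\mu$ seen in \cite{KMAP}.

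Our calculation remains valid when $\as$ is a function of $\sigma$, and shows that the obstruction comes from its constancy. We use this to construct flat cosmologies that expand exactly as $\Lambda$CDM and are stable throughout radiation domination, matter domination, and late acceleration. Stable cosmologies are known in generalized massive gravity \cite{dRFT,KAGK1,KAGK2}, where the mass parameters depend on the St\"uckelberg fields and the spatial slices are open. Flat ones with a standard early expansion were argued to be impossible for any FLRW fiducial metric \cite{FT1,FT2}, and we explain why that argument does not apply here.

We define the theory in Sec.~\ref{sec:theory} and give its background equations in Sec.~\ref{sec:background}. The second-order action is presented in Sec.~\ref{sec:pert}, and the stability conditions and no-go result follow in Sec.~\ref{sec:kinetic}. Section~\ref{sec:growth} treats the growth of structure, Sec.~\ref{sec:solutions} constructs the stable solutions, and Sec.~\ref{sec:discussion} summarizes. The two appendices derive and reduce the second-order action.

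We set $M_{\rm Pl}=1$ and use a mostly plus signature. Dots are derivatives with respect to physical time, and primes are derivatives with respect to the variable $X$ defined below.

\section{Extended quasidilaton theory}
\label{sec:theory}

The fields are the metric $g_{\mu\nu}$, four St\"uckelberg scalars $\phi^\alpha$, and the quasidilaton $\sigma$. We absorb the conformal factor $e^{2\sigma}$ into the fiducial metric of \cite{DFM,GKM} and write
\begin{equation}
f_{\mu\nu}=e^{2\sigma}\eta_{\alpha\beta}\,\partial_\mu\phi^\alpha\partial_\nu\phi^\beta-\frac{\as}{m^2}\,\partial_\mu\sigma\,\partial_\nu\sigma\,.
\label{eq:f}
\end{equation}
The action is
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{R}{2}+m^2\left(\cL_2+\alpha_3\cL_3+\alpha_4\cL_4\right)+\cL_{\rm matter}\right],
\label{eq:action}
\end{equation}
where $\cL_n$ is the $n$th elementary symmetric polynomial of $1-\sqrt{g^{-1}f}$. The square root is the one with positive eigenvalues, and matter couples only to $g_{\mu\nu}$.

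For constant $\as$ this is the theory of \cite{GKM,KMAP,KS}. It is invariant under Poincar\'e transformations of $\phi^\alpha$ and under the dilatation $\sigma\to\sigma+\sigma_0$, $\phi^\alpha\to e^{-\sigma_0}\phi^\alpha$. As noted in \cite{GKM}, Eq.~(\ref{eq:f}) is the metric induced on a brane in a five-dimensional field space, as in the construction of \cite{Gabadadze}. Letting $\as$ depend on $\sigma$ changes the warping of this space, which breaks the dilatation but keeps the Poincar\'e symmetry. We allow for this dependence unless we say otherwise.

On the background, the mass term enters through three polynomials,
\begin{align}
\rho_X&=3(X-1)-3(1+\alpha_3)(X-1)^2+(\alpha_3+\alpha_4)(X-1)^3\,,\nn\\
J&=1-2(1+\alpha_3)(X-1)+(\alpha_3+\alpha_4)(X-1)^2\,,\label{eq:polys}\\
Q&=3(X-1)-3\alpha_3(X-1)^2+\alpha_4(X-1)^3\,,\nn
\end{align}
which obey
\begin{equation}
\rho_X'=3J\,,\qquad XQ'=3(Q+J)\,.
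\label{eq:relations}
\end{equation}
Sections~\ref{sec:background}--\ref{sec:growth} use only Eq.~(\ref{eq:relations}). They therefore also hold if a tadpole, or a cosmological constant for either metric, is added to the action.

\section{Background evolution}
\label{sec:background}

We consider an expanding flat FLRW metric with scale factor $a$ and Hubble parameter $H>0$, together with $\phi^0=\phi(t)$, $\phi^i=x^i$, and $\sigma=\sigma(t)$. The fiducial metric is then
\begin{equation}
ds_f^2=X^2\left(-r^2dt^2+a^2d\vec x^{\,2}\right),\qquad X=\frac{e^\sigma}{a}\,,\qquad X^2r^2=e^{2\sigma}\dot\phi^2+\frac{\as}{m^2}\dot\sigma^2\,,
\label{eq:fbar}
\end{equation}
with $r>0$. It is useful to define
\begin{equation}
u=\frac{a\dot\phi}{r}\,,\qquad Z=m^2JX\,,\qquad S=Qr+J(r-1)\,,\qquad h=\rho+p\,,
\end{equation}
where $\rho$ and $p$ are the density and pressure of matter. Varying the lapse, $a$, and $\phi$ gives \cite{GKM,KMAP}
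\begin{equation}
3H^2=m^2\rho_X+\rho\,,\qquad 2\dot H=Z(r-1)-h\,,\qquad \frac{d}{dt}\left(a^4XQu\right)=0\,.
\label{eq:background}
\end{equation}
These equations have the same form when $\as$ depends on $\sigma$. For $\dot\sigma\neq0$, they imply the $\sigma$ equation by time reparametrization invariance.

The two Friedmann equations and matter conservation require $J(\dot\sigma-Hr)=0$. We set aside branch 2, $J=0$, where the vector modes are degenerate. On branch 1,
\begin{equation}
\dot\sigma=Hr\,,\qquad \dot X=(r-1)HX\,,
\end{equation}
and the last of Eqs.~(\ref{eq:fbar}) becomes
\begin{equation}
\as H^2=m^2X^2(1-u^2)\,.
\label{eq:embedding}
\end{equation}
Since $\phi$ is real, $u^2\geq0$. This condition is easily lost when $\dot\phi$ is eliminated from the equations, and it will be important below.

Wherever $Q\neq0$, the conservation law in Eq.~(\ref{eq:background}) reads $\dot u=-uH(r+3S/Q)$. We multiply Eq.~(\ref{eq:embedding}) by $a^2$, differentiate, and use this to find
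\begin{equation}
\as\frac{\ddot a}{a}+\frac{rH^2}{2}\frac{d\as}{d\sigma}=m^2X^2\left(r+3u^2\frac{S}{Q}\right).
\label{eq:identity}
\end{equation}
This identity does not involve the matter content. We will see that $S/Q$ is nonnegative on every stable background.

We also define
\begin{equation}
j=2+\frac{d\ln|J|}{d\ln a}=2+(r-1)\frac{XJ'}{J}\,,\qquad p_{\rm tot}=-H^2-2\frac{\ddot a}{a}\,,\qquad W=\frac{m^2X^2u^2}{\as}\,.
\end{equation}
Here $p_{\rm tot}$ is the pressure of matter and the mass term together, and $W$ is used only for $\as\neq0$.

\section{Scalar perturbations}
\label{sec:pert}

We work in spatially flat gauge, with lapse $1+A$, shift $N_i=\partial_iB$, and spatial metric $a^2\delta_{ij}$. Since $\dot\sigma>0$, the background value of $\phi^0$ can be regarded as a function $\bar\phi(\sigma)$. We write
\begin{equation}
\sigma=\bar\sigma(t)+H\theta\,,\qquad \phi^0=\bar\phi(\sigma)+\Pi\,,\qquad \phi^i=x^i+\partial^i\Pi_L\,,
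\label{eq:perts}
\end{equation}
where the argument of $\bar\phi$ is the full field $\sigma$. Then $\theta$ moves the brane along its background trajectory, while $\Pi$ moves it off that trajectory. For a Fourier mode with $\kappa=k^2/a^2$, we abbreviate
\begin{equation}
\nu=-\kappa B\,,\qquad \cE=-k^2\Pi_L\,,\qquad \pi=a\Pi\,,\qquad \Theta=\theta+u\pi\,.
\end{equation}
A product of two Fourier amplitudes stands for the real part of one times the conjugate of the other.

Matter consists of barotropic fluids with $h_I=\rho_I+p_I>0$ and sound speeds $c_I$. Each has a density perturbation $\delta_I=\delta\rho_I/h_I$ and a velocity potential $v_I$. We show in Appendix~\ref{app:action} that the second-order Lagrangian is
\begin{align}
\frac{\cL}{a^3}={}&-3H^2A^2-2HA\nu+\sum_Ih_I\left[v_I(\dot\delta_I-\nu)-\frac{\kappa}{2}v_I^2-A\delta_I-\frac{c_I^2}{2}\delta_I^2\right]\nn\\
&-ZA(3H\theta+\cE)-\frac{3Z}{2r}\frac{\ddot a}{a}\theta^2-Z\theta(\dot\cE+H\cE)+Zu\,a\dot\Pi\left(\cE+\frac{3H\theta}{r}\right)\nn\\
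&+\frac{Z}{2}(1-r)\kappa\Theta^2+\frac{Z(\dot\cE-\nu+r\kappa\Theta)^2}{2(1+r)\kappa}+\frac12K_{\pi\pi}a^2\dot\Pi^2-\frac12G_{\pi\pi}\kappa\pi^2\,,
\label{eq:L2}
\end{align}
with $K_{\pi\pi}$ and $G_{\pi\pi}$ given in Eqs.~(\ref{eq:K}) and (\ref{eq:G}) below.

The lapse and shift can be eliminated exactly. We do this in Appendix~\ref{app:reduction}, using the variables
\begin{equation}
\chi=\frac{\cE}{\kappa}\,,\qquad \psi=\frac{Z\chi}{2}+\frac{1}{2\kappa}\sum_Ih_I\delta_I\,,\qquad V_I=v_I-\frac{\psi}{H}\,,
\label{eq:vars}
\end{equation}
and a momentum $P$ for the helicity-0 mode $\chi$. The result is
\begin{align}
\frac{\cL}{a^3}={}&ZP\left[\dot\chi-\theta-u\pi-\frac{r\psi}{H}+(r-1)H\chi\right]+\cT\nn\\
&+\kappa\left[\psi^2-jZ\psi\chi+\frac{Z}{2}\left(jH^2+\frac{\ddot a}{a}\right)\chi^2-G_{\chi\pi}\chi\pi-\frac12G_{\pi\pi}\pi^2\right]\nn\\
&+\sum_Ih_I\left[V_I\dot\delta_I-\frac\kappa2V_I^2-\frac{c_I^2}{2}\delta_I^2+3c_I^2\psi\delta_I\right]-\frac{(1+r)Z}{2\kappa}P^2-\frac34U^2\,,
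\label{eq:Lred}
\end{align}
where
\begin{align}
\cT&=\frac12K_{\chi\chi}\theta^2+K_{\chi\pi}\,\theta\,a\dot\Pi+\frac12K_{\pi\pi}a^2\dot\Pi^2\,,\\
U&=Z\left(\frac{P}{\kappa}+u\pi-H\chi\right)+\sum_Ih_IV_I+\frac{(Z+h)\psi}{H}\,.
\end{align}
The coefficients are entries of two symmetric matrices $K$ and $G$,
\begin{align}
K_{\chi\chi}&=\frac{3Z}{2}\left(Z-\frac{2\ddot a}{ra}\right),& K_{\chi\pi}&=\frac{3ZHu}{r}\,,& K_{\pi\pi}&=\frac{\as H^2Q}{Xr}\,,\label{eq:K}\\
G_{\chi\chi}&=\frac{Z}{2}\left[(2j-1)(Z-H^2)+p_{\rm tot}\right],& G_{\chi\pi}&=\frac{1}{a^3}\frac{d}{dt}\left(a^3Zu\right),& G_{\pi\pi}&=\frac{\as H^2S}{X}\,.\label{eq:G}
\end{align}
For $Q\neq0$, the background equations give $G_{\chi\pi}=ZuH(j-3S/Q)$.

Equation~(\ref{eq:Lred}) holds at every $k\neq0$. The field $\theta$ is auxiliary, so the gravitational sector has two scalar degrees of freedom, $\chi$ and $\pi$. In particular, the linear theory has no Boulware-Deser mode for any function $\as(\sigma)$.

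\section{Kinetic and gradient matrices}
\label{sec:kinetic}

\subsection{Stability conditions}

For modes with frequency of order $k/a$, we count $\chi$, $\pi$, and $V_I$ as $O(1)$, and $\theta$, $P$, $\delta_I$, and each time derivative as $O(k)$. Then $\psi=Z\chi/2+O(1/k)$ and $U=O(1)$. At leading order $P$ enforces $\theta=\dot\chi$, and Eq.~(\ref{eq:Lred}) becomes
\begin{equation}
\frac{\cL}{a^3}=\frac12\dot{\mathbf{Y}}^TK\dot{\mathbf{Y}}-\frac\kappa2\mathbf{Y}^TG\,\mathbf{Y}+\sum_Ih_I\left[V_I\dot\delta_I-\frac\kappa2V_I^2-\frac{c_I^2}{2}\delta_I^2\right]+O(k)\,,\qquad \mathbf{Y}=\begin{pmatrix}\chi\\ \pi\end{pmatrix}.
\label{eq:Lfast}
\end{equation}

The Hamiltonian shows that this counting captures all rapid behavior. If $\det K\neq0$, eliminating $\theta$ and $\dot\Pi$ from Eq.~(\ref{eq:Lred}) gives
\begin{equation}
\frac{\mathsf H}{a^3}=\frac12\mathbf{p}^TK^{-1}\mathbf{p}+\frac\kappa2\mathbf{Y}^TG\,\mathbf{Y}+\frac12\sum_Ih_I\left(\kappa V_I^2+c_I^2\delta_I^2\right)+O(k)\,,
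\end{equation}
where $\mathbf{p}=(ZP,\,K_{\chi\pi}\theta+K_{\pi\pi}a\dot\Pi)^T$. We rescale $(\mathbf{Y},V_I)$ by $k^{1/2}$ and $(\mathbf{p},\delta_I)$ by $k^{-1/2}$. Hamilton's equations then take the form $\dot{\mathbf z}=[k\mathcal A(t)+O(1)]\mathbf z$, with $\mathcal A$ fixed by the terms displayed. The fluids thus keep their own sound speeds, and the two gravitational sound speeds solve
\begin{equation}
\det\left(G-c_s^2K\right)=0\,.
\end{equation}
A canonical scalar field with an arbitrary potential gives the same result with $c_I=1$; see Appendix~\ref{app:action}.

The tensor and vector sectors contain no perturbation of $\sigma$ or $\phi^0$. They depend only on the background values of the two metrics, and we can use known results \cite{GKM,KS,DeFelice}. Tensor modes have a positive kinetic term and $\omega^2=\kappa+jZ/2$. Vector modes have kinetic coefficient $[1+(1+r)\kappa/(2Z)]^{-1}$ and, at large $k$, squared speed $(1+r)j/4$.

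We therefore call a background \emph{ghost-free} if $K$ is positive definite and $Z>0$. We call it \emph{stable} if, in addition, $G$ is positive semidefinite and $j\geq0$. The cases $\det K=0$ and $Z=0$, in which a mode loses its kinetic term, do not count as stable. Since
\begin{equation}
\det K=\frac32Z\Delta\,K_{\pi\pi}\,,\qquad \Delta=Z-\frac{2\ddot a}{ra}-\frac{6JW}{Qr}\,,
\label{eq:Delta}
\end{equation}
the matrix $K$ is positive definite exactly when
\begin{equation}
\as Q>0\,,\qquad Z\Delta>0\,.
\label{eq:noghost}
\end{equation}

\subsection{Constant $\as$: no transition to acceleration}

We can now state our main result for the theory of \cite{GKM,KMAP,KS}.

\emph{Let $\as$ be constant and $h\geq0$. At any time on a real, expanding solution of branch 1, the following hold.}
\begin{enumerate}
\item[(a)] \emph{If $\as=0$, then $K$ is not positive definite.}
\item[(b)] \emph{If $\as>0$ and $K$ is positive definite, then $\ddot a>0$. If also $Z>0$, then $\dot H\geq0$, with strict inequality when $h>0$.}
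\item[(c)] \emph{If $\as<0$, $K$ is positive definite, and $G$ is positive semidefinite, then $\ddot a<0$.}
\end{enumerate}
\emph{A solution with both a decelerating and an accelerating stage therefore fails to be stable throughout at least one of them.}

Statement (a) holds because $K_{\pi\pi}=0$. In the other two cases $Q\neq0$, so Eq.~(\ref{eq:identity}) applies. Using $S/Q=G_{\pi\pi}/(rK_{\pi\pi})$, it becomes
\begin{equation}
\as\frac{\ddot a}{a}=m^2X^2\left(r+\frac{3u^2}{r}\frac{G_{\pi\pi}}{K_{\pi\pi}}\right).
\label{eq:nogo}
\end{equation}
The right-hand side is positive if $K_{\pi\pi}>0$ and $G_{\pi\pi}\geq0$. This proves (c).

For (b), we show that the gradient condition is automatic. Since $m^2X^2/\as=H^2+W$, Eq.~(\ref{eq:nogo}) is equivalent to
\begin{equation}
\dot H=(r-1)H^2+W\left(r+\frac{3S}{Q}\right).
\label{eq:Hdot}
\end{equation}
Inserting this into Eq.~(\ref{eq:Delta}) and into the second Friedmann equation gives, respectively,
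\begin{equation}
\Delta=Z-2H^2-\left(8+\frac{6J}{Q}\right)W\,,\qquad (r-1)\Delta=h+8W\,.
\label{eq:rDelta}
\end{equation}
For $\as>0$ we have $W\geq0$, while Eq.~(\ref{eq:noghost}) gives $Q>0$ and $J\Delta>0$. The second of Eqs.~(\ref{eq:rDelta}) then implies $J(r-1)\geq0$. Hence $S\geq Qr>0$, and $\ddot a>0$ by Eq.~(\ref{eq:nogo}). If also $Z>0$, then $\Delta>0$, so $r\geq1$, with strict inequality when $h>0$. Equation~(\ref{eq:Hdot}) gives the claim about $\dot H$, which completes the proof.

The argument is local in time and makes no use of the equation of state. It applies to dust, to radiation, and to an oscillating scalar field at each instant.

\subsection{Comparison with earlier results}

In vacuum, the product of the two kinetic eigenvalues in Eq.~(50) of \cite{GKM} is a positive multiple of $\as QJ\Delta$, as is $\det K$.

With matter, the lengthy inequalities in Sec.~V\,A of \cite{KMAP} factorize. We set $a=1$ and use Eqs.~(\ref{eq:embedding}) and (\ref{eq:rDelta}), with $h$ equal to the squared velocity of their matter field. Their first and second conditions become
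\begin{equation}
\frac{3h\,(H^2+m^2u^2)}{2m^4rH^2}\,\as QJ\Delta>0\,,\qquad \frac{h\,(H^2+m^2u^2)}{m^2rXH^2}\,\as Q>0\,,
\end{equation}
and their third is $h>0$. For real $u$, these are our conditions (\ref{eq:noghost}). The two calculations use different gauges and variables, so this is an independent check of $K$.

It remains to explain the pressureless solution of \cite{KMAP}, which has $\as>0$ and a matter era. Its parameters are $m/H_0=10^{-1.410}$ and $\as=10^{-0.4200}$, with $X=14.30$ today. Equation~(\ref{eq:embedding}) then gives
\begin{equation}
u^2=1-\frac{\as H_0^2}{m^2X^2}\approx1-\frac{0.380}{0.310}\approx-0.23\,.
\end{equation}
The St\"uckelberg velocity $\dot\phi$ is imaginary, so this is not a solution of the theory. By statement (b), no other parameters with $\as>0$ can satisfy the three inequalities during a matter era. For $\as<0$, statement (c) excludes a stable accelerating stage.

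\section{Growth rate}
\label{sec:growth}

We now follow a dust component with density $\rho_m$ and contrast $\delta$. Any other fluids are taken to have $c_I^2>0$. We describe growth by the Newtonian gauge potentials $\Phi=A+\dot B$ and $\Psi=-HB$, and define $\mu$ and $\eta$ as in \cite{KMAP},
\begin{equation}
\kappa\Psi=-\frac12\mu\rho_m\delta\,,\qquad \Phi=\eta\Psi\,.
\end{equation}
The lapse constraint in Eq.~(\ref{eq:L2}) gives $B=\psi/H-3U/(2\kappa)$, and the dust equation gives $\dot v=-A$. The potentials are therefore exactly
\begin{equation}
\Psi=-\psi+\frac{3HU}{2\kappa}\,,\qquad \Phi=-\dot V-\frac{d}{dt}\left(\frac{3U}{2\kappa}\right).
\label{eq:potentials}
\end{equation}

Quasistatic solutions vary on the time scale of the background. For them $\delta=O(k^2)$, while all other variables in Eq.~(\ref{eq:Lred}) are at most $O(1)$. With $\psi_0=\rho_m\delta/(2\kappa)$, the terms of order $k^2$ are
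\begin{equation}
\frac{\cL}{a^3}=\rho_m\left(V\dot\delta-\frac\kappa2V^2\right)+\kappa\left[\psi_0^2+(1-j)Z\psi_0\chi-\frac12\mathbf{Y}^TG\,\mathbf{Y}\right],
\end{equation}
and the remainder is $O(1)$. The gradient matrix thus determines the response of $\chi$ and $\pi$ to matter. For $\det G\neq0$, their equations give $Z\chi/2=(1-j)\Gamma\psi_0$, where
\begin{equation}
\Gamma=\frac{Z^2G_{\pi\pi}}{2\det G}=Z\left[(2j-1)(Z-H^2)+p_{\rm tot}-\frac{2JW}{S}\left(j-\frac{3S}{Q}\right)^2\right]^{-1}.
\label{eq:Gamma}
\end{equation}
The dust equations are $\dot\delta=\kappa V$ and $\dot V=\psi_0+(1-j)Z\chi/2$. Using Eq.~(\ref{eq:potentials}), we obtain
\begin{equation}
\mu=1+(1-j)\Gamma\,,\qquad \mu\eta=1+(1-j)^2\Gamma\,,\qquad \ddot\delta+2H\dot\delta=\frac12\mu\eta\,\rho_m\delta\,.
\label{eq:mueta}
\end{equation}
The corrections are of relative order $k^{-2}$, and $\kappa$ must be large compared with $Z$ as well as $H^2$.

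For constant $\as$ and dust alone, Eq.~(\ref{eq:mueta}) gives in compact form the scale-independent functions of \cite{KMAP}. We have checked that it reproduces their Appendix B at $r=1$, where the comparison is manageable by hand. In de Sitter space with $u=0$, it gives $\mu\eta=1+Z/[3(Z-2H^2)]$. This has the expected pole at the Higuchi bound \cite{Higuchi} and tends to $4/3$ for $Z\gg H^2$.

The closed form has three consequences.

First, a positive definite $G$ implies $\Gamma>0$. The effective Newton constant for dust, in units of its value in general relativity, then obeys
\begin{equation}
\mu\eta\geq1\,.
\end{equation}
Equality holds only for $j=1$, in which case $\mu=\eta=1$.

Second, $\det G$ equals $\det K$ times the product of the two squared sound speeds. On a ghost-free background, $\mu$ and $\mu\eta$ can therefore diverge only where a sound speed vanishes. Divergences of $\mu$ were found in \cite{KMAP} and tentatively attributed to the quasistatic approximation. The approximation does fail at such a point, because one scalar mode stops oscillating. If $\det G$ changes sign there, a gradient instability is present on one side.

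Third, the bound can be sharpened when $0<Z<H^2$ and $p_{\rm tot}\leq0$. Positivity of $G_{\chi\chi}$ then requires $j<1/2$, and
\begin{equation}
\Gamma\geq\frac{Z^2}{2G_{\chi\chi}}\geq\frac{Z}{(1-2j)(H^2-Z)}\,.
\end{equation}
Since $(1-j)^2\geq1-2j$, it follows that
\begin{equation}
\mu\eta\geq\frac{H^2}{H^2-Z}\,.
\label{eq:bound}
\end{equation}

\section{Analytic solutions}
\label{sec:solutions}

We finally ask whether a running coupling $\as(\sigma)>0$ can restore stability. On a stable background, Eqs.~(\ref{eq:embedding}) and (\ref{eq:identity}) imply
\begin{equation}
\frac{d\ln\as}{d\sigma}\geq2-\frac{2\ddot a}{raH^2}\,.
\end{equation}
The coupling must thus grow faster than $e^{2\sigma}$ during deceleration, so a small breaking of the dilatation symmetry is not enough.

The entry $G_{\chi\chi}$ suggests how to proceed. It can be written as $Z[j(Z-H^2)-Z/2-\ddot a/a]$, so stability requires $Z>H^2$ during acceleration. On the other hand, $d\ln(a^3Z)/d\ln a=j+r>0$, so $Z\ll H^2$ early in a radiation era. At the time when $Z=H^2$, we have $G_{\chi\chi}=Zp_{\rm tot}/2$. The crossing must therefore take place while $p_{\rm tot}\geq0$. Arranging this gives the following result.

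\emph{Consider any flat $\Lambda$CDM expansion history,}
\begin{equation}
3H^2=\Lambda+\rho_M+\rho_r\,,\qquad \rho_M\propto a^{-3}\,,\qquad \rho_r\propto a^{-4}\,,
\label{eq:LCDM}
\end{equation}
\emph{with all three terms positive. There are constants $m^2>0$, $\alpha_3$, and $\alpha_4$, and a smooth positive function $\as(\sigma)$, for which the action (\ref{eq:action}), with only dust and radiation as matter, has a solution with exactly this expansion. On this solution, $K$ and $G$ are positive definite and $Z$ and $j$ are positive for all $0<a<\infty$.}

\subsection{Construction}

We choose $a_c$ small enough that
\begin{equation}
\rho_r(a_c)\geq48\Lambda\,,\qquad \rho_M(a_c)>\frac32\Lambda\,,
\label{eq:ac}
\end{equation}
and write $H_c=H(a_c)$. Note that $3H_c^2>49\Lambda$. We define $\epsilon$ by
\begin{equation}
4^{2/3}\left(4^{1/3}+1+\frac1\epsilon\right)=\frac{2H_c^2}{\Lambda}\,.
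\label{eq:eps}
\end{equation}
It is positive because $98/3>4+4^{2/3}$. The mass parameters are
\begin{equation}
m^2=\frac{\Lambda}{2\epsilon}\,,\qquad \alpha_3=\frac1\epsilon-1\,,\qquad \alpha_4=\frac1{\epsilon^2}-\frac1\epsilon+1\,.
\end{equation}
In terms of a variable $y$ defined by $X=1+\epsilon(1+y)$, Eq.~(\ref{eq:polys}) becomes
\begin{equation}
J=y^2\,,\qquad \rho_X=\epsilon(1+y^3)\,,\qquad Q=\frac{\epsilon(X^3+y^3)}{1+\epsilon}\,.
\end{equation}

The solution is
\begin{equation}
y^3=1+\frac{3a_c^3}{a^3}\,,\qquad u=0\,,\qquad \rho_m=\rho_M-\frac{3\Lambda a_c^3}{2a^3}\,.
\label{eq:solution}
\end{equation}
The dust density $\rho_m$ is positive by Eq.~(\ref{eq:ac}). The mass term contributes $m^2\rho_X=\Lambda+3\Lambda a_c^3/(2a^3)$, so the first Friedmann equation is Eq.~(\ref{eq:LCDM}). Direct calculation gives
\begin{align}
j&=\frac{2}{y^3}\,,& r&=\frac{1+\epsilon+\epsilon yj/2}{X}\,,\nn\\
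Z&=\frac\Lambda2y^2\left(y+1+\frac1\epsilon\right),& XS&=\epsilon X^3+\frac{\epsilon yj}{2}\left(Q+y^2\right).
\label{eq:explicit}
\end{align}
In particular $j/2<r<1$, and $Z(a_c)=H_c^2$ by Eq.~(\ref{eq:eps}).

Since $r>0$, the field $\sigma=\ln(aX)$ increases strictly with $a$. We can therefore define the coupling parametrically by
\begin{equation}
\sigma=\ln(aX)\,,\qquad \as=\frac{m^2X^2}{H^2}\,,
\label{eq:alpha}
\end{equation}
on the range $\sigma>\ln(3^{1/3}\epsilon a_c)$ covered by the solution. Equation~(\ref{eq:embedding}) then holds with $u=0$, the conservation law holds trivially, and the second Friedmann equation follows from the first. All background equations are thus satisfied. At late times $\as$ tends to a constant, and the solution approaches the attractor of \cite{GKM}.

\subsection{Stability}

Because $u=0$, the matrices $K$ and $G$ are diagonal. The quantities $Z$, $j$, $\as$, $Q$, and $S$ are manifestly positive. This takes care of the vector and tensor modes, as well as $K_{\pi\pi}$ and $G_{\pi\pi}$. We are left to show that
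\begin{equation}
rZ>\frac{2\ddot a}{a}\,,\qquad (2j-1)(Z-H^2)+p_{\rm tot}>0\,,
\label{eq:toshow}
\end{equation}
where $p_{\rm tot}=\rho_r/3-\Lambda$. The pressure vanishes at a scale factor $a_p$, and $a_p\geq2a_c$ by Eq.~(\ref{eq:ac}).

\emph{For $a<a_p$}, we have $p_{\rm tot}>0$. Then $\ddot a<0$, which gives the first inequality. The function $a^3Z$ increases, while $a^3H^2$ decreases because $d(a^3H^2)/d\ln a=-a^3p_{\rm tot}$. Hence $Z-H^2$ has the sign of $a-a_c$. So does $2j-1=(4-y^3)/y^3$. Their product is nonnegative, and the second inequality follows.

\emph{For $a\geq a_p$}, we have $1<y^3\leq11/8$. This gives $2j-1>1$ and $r>8/11$, and Eq.~(\ref{eq:explicit}) gives $Z\geq H_c^2/4$. The densities $\rho_M$ and $\rho_r$ have each fallen by at least a factor of $8$ since $a_c$, so $H^2\leq H_c^2/8+7\Lambda/24$. Therefore
\begin{equation}
Z-H^2\geq\frac{H_c^2}{8}-\frac{7\Lambda}{24}>\frac{7\Lambda}{4}\,,\qquad rZ>\frac{8}{11}\cdot\frac{49\Lambda}{12}>\frac{2\Lambda}{3}\,.
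\end{equation}
Since $p_{\rm tot}>-\Lambda$ and $\ddot a/a<\Lambda/3$, both inequalities in Eq.~(\ref{eq:toshow}) hold. This completes the proof.

The choice $u=0$ is not essential. With $\as(\sigma)$ fixed, a general solution has $u=C/(a^4XQ)$ for a constant $C$, and $X(a)$ solves
\begin{equation}
\frac{m^2X^2(1-u^2)}{\as}-\frac{m^2\rho_X+\rho}{3}=0\,.
\end{equation}
On our solution, the derivative of the left-hand side with respect to $\ln X$ is $-\Delta\neq0$. By the implicit function theorem, the solution and its strict stability inequalities persist on any compact interval of $a$ under small changes of $C$ and of the matter densities.

Our solution has $Z\ll H^2$ at early times, which may seem to conflict with the bound $Z\geq2H^2$ of \cite{FT1,FT2}. In terms of the fiducial Hubble parameter $H_f=H/X$, our no-ghost condition for $u=0$ is
\begin{equation}
Z>2H^2\left(1+\frac{d\ln H_f}{d\sigma}\right).
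\end{equation}
It reduces to their bound for constant $H_f$. They state the bound for any FLRW fiducial metric, but the massive gravity derivation in Sec.~2.1 of \cite{FT2} assumes a de Sitter one. A dependence on the fiducial curvature was also found in \cite{Gao}. For $r=1$, our condition is $Z>2(H^2+\dot H)$, in agreement with \cite{Kolb}.

The solution does not reproduce the growth of structure in $\Lambda$CDM. Equation~(\ref{eq:mueta}) gives finite $\mu$ and $\mu\eta$ at all times, but $\mu\eta$ tends to a value slightly above $4/3$, and it is larger near $a_c$. For realistic densities, $a_c\lesssim0.04$ and $\sqrt Z\gtrsim30H_0$ today. The three gravitational scalar and vector speeds also tend to zero as $a\to0$, although they are positive at every finite time.

\section{Summary and discussion}
\label{sec:discussion}

We obtained the exact reduced action for scalar perturbations on branch 1 of ghost-free quasidilaton massive gravity with matter. Its kinetic matrix agrees with earlier results and puts them in factorized form. Its gradient matrix supplies the remaining stability conditions and fixes the quasistatic growth of structure.

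For constant $\as$, a stable solution accelerates at all times if $\as>0$ and decelerates at all times if $\as<0$. The pressureless exception reported earlier does not correspond to real fields. Together with the degeneracy of branch 2 \cite{GKM,KS}, this rules out stable flat FLRW cosmologies with the observed sequence of epochs, for all values of the parameters.

The obstruction is tied to the dilatation symmetry. Once $\as$ is allowed to run, the same mass terms admit an exact $\Lambda$CDM expansion, without a cosmological constant and without ghost or gradient instabilities at any time. The function $\as(\sigma)$ in our example is reconstructed from the expansion history. The example shows that stable solutions exist, but it does not predict that history.

Two questions remain open. First, our analysis is linear, and we have not determined the strong coupling scale or studied screening, both of which matter when sound speeds are small. Second, we do not know whether another choice of $\as(\sigma)$ can bring the growth of structure close to observations. Any stable model that starts in a radiation era must cross $Z=H^2$ while $p_{\rm tot}\geq0$, and is subject to $\mu\eta\geq1$ and Eq.~(\ref{eq:bound}). Growth data should therefore test the whole class sharply.

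\appendix

\section{Second-order action}
\label{app:action}

By isotropy, it suffices to consider scalar perturbations that depend on $t$ and one coordinate $x$. We write $N=1+A$ and $n=\partial_xB/a^2$, so that $\nu=\partial_xn$. The symbol $\simeq$ denotes equality up to total derivatives and background terms.

\emph{Einstein-Hilbert term and matter.} The spatial slices are flat, so the gravitational Lagrangian is $a^3(-3H^2+2H\nu)/N$. Its second-order part is $a^3(-3H^2A^2-2HA\nu)$.

A fluid with comoving coordinate $x+\zeta$ has Lagrangian $-Na^3\rho_I$. Here $\rho_I$ is a function of the number density, which is proportional to
\begin{equation}
a^{-3}\left\{(1+\partial_x\zeta)^2-\frac{a^2}{N^2}\left[\dot\zeta-n(1+\partial_x\zeta)\right]^2\right\}^{1/2}.
\end{equation}
With $\delta_I=\partial_x\zeta$, the second-order part is
\begin{equation}
a^3h_I\left[\frac{(\dot\delta_I-\nu)^2}{2\kappa}-A\delta_I-\frac{c_I^2}{2}\delta_I^2\right].
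\end{equation}
Introducing $v_I$ as an auxiliary field gives the first line of Eq.~(\ref{eq:L2}).

For a canonical scalar $\varphi$ with potential $\mathcal V$, the second-order Lagrangian is
\begin{equation}
a^3\left[\frac12(\delta\dot\varphi-\dot\varphi A)^2+\dot\varphi\,\nu\,\delta\varphi-\frac12(\kappa+\mathcal V_{\varphi\varphi})\delta\varphi^2-\mathcal V_\varphi A\,\delta\varphi\right].
\end{equation}
Where $\dot\varphi\neq0$, we set $\delta\varphi=-\dot\varphi v_I$ and introduce the momentum $\dot\varphi\,\delta_I$. This gives the fluid expression with $h_I=\dot\varphi^2$ and $c_I=1$, plus terms in $v_I\delta_I$, $v_I^2$, and $Av_I$ with $k$-independent coefficients. The reduction in Appendix~\ref{app:reduction} then changes by these terms and by a multiple of $\psi\delta_I$. All are at most $O(k)$ in the counting of Sec.~\ref{sec:kinetic}, so Eq.~(\ref{eq:Lfast}) is unaffected. The conditions on $K$ and $G$ extend by continuity, as weak inequalities, to isolated zeros of $\dot\varphi$.

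\emph{Mass term.} We write the mass term as $-m^2\sqrt{-g}\sum_n\beta_ne_n(\sqrt{g^{-1}f})$, with $e_n$ the elementary symmetric polynomials \cite{HRS}. Then
\begin{equation}
\rho_X=\beta_0+3\beta_1X+3\beta_2X^2+\beta_3X^3\,,\qquad Q=-\beta_1-3\beta_2X-3\beta_3X^2-\beta_4X^3\,,
\end{equation}
and Eq.~(\ref{eq:relations}) holds for all $\beta_n$. The fiducial metric has the form
\begin{equation}
ds_f^2=-L^2dt^2+e^{2\sigma}\left[(1+\gamma)^2(dx+l\,dt)^2+d\vec x_\perp^{\,2}\right].
\end{equation}
Two eigenvalues of $\sqrt{g^{-1}f}$ equal $Y=e^\sigma/a=Xe^{H\theta}$. The determinant and trace of the $(t,x)$ block of $g^{-1}f$ fix the other two,
\begin{equation}
\lambda_+\lambda_-=\frac{LY(1+\gamma)}{N}\,,\qquad (\lambda_++\lambda_-)^2=\left[\frac LN+Y(1+\gamma)\right]^2-\frac{e^{2\sigma}(1+\gamma)^2(n-l)^2}{N^2}\,.
\end{equation}
With the polynomials evaluated at $Y$, we have
\begin{equation}
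\sum_n\beta_ne_n=\rho_X-YJ+J(\lambda_++\lambda_-)-\frac{Q+J}{Y}\lambda_+\lambda_-\,.
\end{equation}
To second order, the mass term is therefore
\begin{equation}
\frac{\cL_{\rm mass}}{m^2a^3}=-N\left[\rho_X(Y)+YJ(Y)\gamma\right]+L\left[Q(Y)+\big(Q(Y)+J(Y)\big)\gamma\right]+\frac{JXa^2(n-l)^2}{2(1+r)}\,.
\label{eq:Lmass}
\end{equation}

To find $L$, $l$, and $\gamma$, we regard the background quantities $u$ and $H_f=H/X$ as functions of $\sigma$, and define $T(\sigma)$ by $dT=d\sigma/H_f$. Equations~(\ref{eq:f}), (\ref{eq:embedding}), and (\ref{eq:perts}) give exactly
\begin{equation}
ds_f^2=-(dT+ue^\sigma d\Pi)^2-(1-u^2)e^{2\sigma}d\Pi^2+e^{2\sigma}d\phi^id\phi^i\,.
\end{equation}
On the background $\dot T=Xr$, and at first order $\delta T=X\theta$. Reading off the components, to the order needed,
\begin{align}
\gamma&=\cE-\frac{(\partial_x\Theta)^2+(1-u^2)(\partial_x\pi)^2}{2a^2}\,,\qquad l=\partial_x\left(\dot\Pi_L-\frac{r\Theta}{a^2}\right),\\
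L&=\dot T+ue^\sigma\dot\Pi+\frac{X(1-u^2)}{2r}a^2\dot\Pi^2-X\,\partial_x\dot\Pi_L\,\partial_x\Theta+\frac{Xr}{2a^2}(\partial_x\Theta)^2\,.
\end{align}
We now collect the contributions to $\cL_{\rm mass}/m^2$ in four groups.

(i) At fixed $\sigma$, Eq.~(\ref{eq:relations}) gives $\partial_t[a^3Q(e^\sigma/a)]=-3Ha^3J$. Hence
\begin{equation}
a^3Q(Y)\dot T\simeq3Ha^3\int_{\bar\sigma}^{\sigma}\frac{J(e^s/a)}{H_f(s)}\,ds\,.
\end{equation}
On adding $-Na^3\rho_X(Y)$, the terms linear in $\theta$ cancel. The second-order part is
\begin{equation}
-3a^3JX\left[H\theta A+\frac12H^2\left(1+\frac{d\ln H_f}{d\sigma}\right)\theta^2\right].
\end{equation}
Since $e^\sigma H_f=aH$, we have $H^2(1+d\ln H_f/d\sigma)=\ddot a/(ra)$.

(ii) In the term $a^3Q(Y)ue^\sigma\dot\Pi$, the coefficient of $\dot\Pi$ is constant along the background by Eq.~(\ref{eq:background}). Its $\sigma$ derivative at fixed $t$ is therefore $3a^3Jue^\sigma/r$. The second-order part is $3a^3JXuH\theta\,a\dot\Pi/r$.

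(iii) After integrating $-a^3QX\,\partial_x\dot\Pi_L\,\partial_x\Theta$ by parts in $x$ and $t$, the terms that contain $\cE$ are
\begin{align}
&a^3\cE\left\{-JXA-X(XJ)'H\theta+(Q+J)\left[\partial_t(X\theta)+uXa\dot\Pi\right]+rX^2(Q+J)'H\theta\right\}-\cE\,\partial_t(a^3QX\Theta)\nn\\
&\qquad=a^3\cE\left[-JXA+\partial_t(JX\theta)+2HJX\theta+JXu\,a\dot\Pi\right].
\end{align}
Here we used $\partial_t(a^3Q)=3Ha^3S$ and the constancy of $a^4XQu$. The two terms with $\theta$ integrate by parts to $-a^3JX\theta(\dot\cE+H\cE)$.

(iv) The remaining terms are the last one in Eq.~(\ref{eq:Lmass}) and
\begin{equation}
a^3\left[\frac{JX(1-r)}{2a^2}(\partial_x\Theta)^2+(1-u^2)X\left(\frac{Q}{2r}a^2\dot\Pi^2-\frac{S}{2a^2}(\partial_x\pi)^2\right)\right].
\end{equation}

Terms linear in $A$ cancel against those from gravity and matter by the first Friedmann equation. Adding the four groups and using Eq.~(\ref{eq:embedding}) gives the last two lines of Eq.~(\ref{eq:L2}).

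\section{Reduction of the action}
\label{app:reduction}

We first introduce an auxiliary field $q$ through the replacement
\begin{equation}
\frac{Z(\dot\cE-\nu+r\kappa\Theta)^2}{2(1+r)\kappa}+\frac Z2(1-r)\kappa\Theta^2\ \longrightarrow\ Z\left[(\Theta+q)(\dot\cE-\nu)-\kappa\Theta q-\frac{1+r}{2}\kappa q^2\right].
\end{equation}
Eliminating $q$ returns the left-hand side. The term $Z\theta\dot\cE$ now cancels in Eq.~(\ref{eq:L2}), and
\begin{equation}
a^3Zu\left(\pi\dot\cE+a\dot\Pi\,\cE\right)\simeq-a^3\left(G_{\chi\pi}+ZuH\right)\pi\cE\,.
\end{equation}
We define
\begin{equation}
U=Z(q+u\pi)+\sum_Ih_Iv_I\,,\qquad D=Z\cE+\sum_Ih_I\delta_I=2\kappa\psi\,.
\end{equation}
The field $\nu$ is a Lagrange multiplier that imposes $A=-(Z\theta+U)/(2H)$. Then $-3H^2A^2-3HZ\theta A=\frac34(Z^2\theta^2-U^2)$, and
\begin{align}
\frac{\cL}{a^3}={}&Zq\dot\cE+\sum_Ih_I\left[v_I\dot\delta_I-\frac\kappa2v_I^2-\frac{c_I^2}{2}\delta_I^2\right]+\cT+Z\theta\left(\frac{D}{2H}-H\cE-\kappa q\right)-\frac34U^2+\frac{UD}{2H}\nn\\
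&-Z\kappa\left(u\pi q+\frac{1+r}{2}q^2\right)-\left(G_{\chi\pi}+ZuH\right)\pi\cE-\frac12G_{\pi\pi}\kappa\pi^2\,.
\end{align}

We next shift the momenta,
\begin{equation}
q=\frac P\kappa+\frac\psi H-H\chi\,,\qquad v_I=V_I+\frac\psi H\,.
\end{equation}
The bracket multiplying $Z\theta$ becomes $-P$. In the terms with time derivatives, we use $\dot Z=(j+r-3)HZ$ and $\dot h_I=-3H(1+c_I^2)h_I$ to find
\begin{align}
a^3\frac{ZP}{\kappa}\dot\cE&=a^3ZP(\dot\chi-2H\chi)\,,\\
a^3\frac\psi H\Big(Z\dot\cE+\sum_Ih_I\dot\delta_I\Big)&\simeq a^3\left[-\left(5-\frac{\dot H}{H^2}\right)\kappa\psi^2-(j+r-3)Z\kappa\psi\chi+3\psi\sum_I(1+c_I^2)h_I\delta_I\right],\\
-a^3ZH\chi\dot\cE&\simeq\frac12a^3ZH^2\kappa\chi^2\left(2+j+r+\frac{\dot H}{H^2}\right).
\end{align}

We finally substitute $\sum_Ih_I\delta_I=2\kappa\psi-Z\kappa\chi$ and collect terms, leaving $U^2$ unexpanded. The products $\kappa\psi V_I$ and $\kappa\psi\pi$ cancel, and the coefficient of $\kappa\chi\pi$ is $-G_{\chi\pi}$. The remaining coefficients are
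\begin{align}
\kappa\psi^2:&\quad -5+\frac{\dot H}{H^2}+6+\frac{Z+h}{H^2}-\frac{h+(1+r)Z}{2H^2}=1\,,\\
Z\kappa\psi\chi:&\quad -(j+r-3)-3-1+(1+r)=-j\,,\\
\tfrac12ZH^2\kappa\chi^2:&\quad 2+j+r+\frac{\dot H}{H^2}-(1+r)=j+\frac{\ddot a}{aH^2}\,,
\end{align}
where the first line uses the second Friedmann equation. Together with the terms in $P$, this is Eq.~(\ref{eq:Lred}). Setting $\psi=Z\chi/2$ in its second line gives $G_{\chi\chi}=Z[(j-\frac12)Z-jH^2-\ddot a/a]$, which is the expression in Eq.~(\ref{eq:G}).

\begin{thebibliography}{99}

\bibitem{FP} M.~Fierz and W.~Pauli, Proc. Roy. Soc. Lond. A \textbf{173}, 211 (1939).

\bibitem{dRG} C.~de~Rham and G.~Gabadadze, Phys. Rev. D \textbf{82}, 044020 (2010), arXiv:1007.0443.

\bibitem{dRGT} C.~de~Rham, G.~Gabadadze, and A.~J. Tolley, Phys. Rev. Lett. \textbf{106}, 231101 (2011), arXiv:1011.1232.

\bibitem{BD} D.~G. Boulware and S.~Deser, Phys. Rev. D \textbf{6}, 3368 (1972).

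\bibitem{DAmico1} G.~D'Amico, C.~de~Rham, S.~Dubovsky, G.~Gabadadze, D.~Pirtskhalava, and A.~J. Tolley, Phys. Rev. D \textbf{84}, 124046 (2011), arXiv:1108.5231.

\bibitem{DAmico2} G.~D'Amico, G.~Gabadadze, L.~Hui, and D.~Pirtskhalava, Phys. Rev. D \textbf{87}, 064037 (2013), arXiv:1206.4253.

\bibitem{DFM} A.~De~Felice and S.~Mukohyama, Phys. Lett. B \textbf{728}, 622 (2014), arXiv:1306.5502.

\bibitem{Mukohyama} S.~Mukohyama, Phys. Rev. D \textbf{96}, 044029 (2017), arXiv:1309.2146.

\bibitem{Golovnev} A.~Golovnev and A.~Trukhin, Phys. Rev. D \textbf{96}, 104032 (2017), arXiv:1706.07215.

\bibitem{GKM} A.~E. G\"umr\"uk\c{c}\"uo\u{g}lu, K.~Koyama, and S.~Mukohyama, Phys. Rev. D \textbf{96}, 044041 (2017), arXiv:1707.02004.

\bibitem{KS} E.~Kulchoakrungsun and D.~Samart, \emph{Vector perturbations in ghost-free quasidilaton massive gravity} (2026), arXiv:2608.13529.

\bibitem{KMAP} E.~Kulchoakrungsun, A.~Mukherjee, N.~Agarwal, and A.~R. Pullen, \emph{Linear growth of structure in massive gravity} (2022), arXiv:2206.04086.

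\bibitem{dRFT} C.~de~Rham, M.~Fasiello, and A.~J. Tolley, \emph{Stable FLRW solutions in generalized massive gravity} (2014), arXiv:1410.0960.

\bibitem{KAGK1} M.~Kenna-Allison, A.~E. G\"umr\"uk\c{c}\"uo\u{g}lu, and K.~Koyama, \emph{Stable cosmology in generalised massive gravity} (2019), arXiv:1912.08560.

\bibitem{KAGK2} M.~Kenna-Allison, A.~E. G\"umr\"uk\c{c}\"uo\u{g}lu, and K.~Koyama, Phys. Rev. D \textbf{102}, 103524 (2020), arXiv:2009.05405.

\bibitem{FT1} M.~Fasiello and A.~J. Tolley, JCAP \textbf{11}, 035 (2012), arXiv:1206.3852.

\bibitem{FT2} M.~Fasiello and A.~J. Tolley, \emph{Cosmological stability bound in massive gravity and bigravity} (2013), arXiv:1308.1647.

\bibitem{Gabadadze} G.~Gabadadze, K.~Hinterbichler, J.~Khoury, D.~Pirtskhalava, and M.~Trodden, Phys. Rev. D \textbf{86}, 124004 (2012), arXiv:1208.5773.

\bibitem{DeFelice} A.~De~Felice, A.~E. G\"umr\"uk\c{c}\"uo\u{g}lu, S.~Mukohyama, N.~Tanahashi, and T.~Tanaka, \emph{Viable cosmology in bimetric theory} (2014), arXiv:1404.0008.

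\bibitem{Higuchi} A.~Higuchi, Nucl. Phys. B \textbf{282}, 397 (1987).

\bibitem{Gao} X.~Gao, T.~Kobayashi, M.~Yamaguchi, and D.~Yoshida, \emph{Covariant St\"uckelberg analysis of de Rham-Gabadadze-Tolley massive gravity with a general fiducial metric} (2014), arXiv:1409.3074.

\bibitem{Kolb} E.~W. Kolb, S.~Ling, A.~J. Long, and R.~A. Rosen, \emph{Cosmological gravitational particle production of massive spin-2 particles} (2023), arXiv:2302.04390.

\bibitem{HRS} S.~F. Hassan, R.~A. Rosen, and A.~Schmidt-May, JHEP \textbf{02}, 026 (2012), arXiv:1109.3230.

\end{thebibliography}

\end{document}
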